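# Exact Fidelity Limits for the Shaping of Flying Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flying qubit must be emitted in a prescribed temporal shape, but real couplers have a limited tuning range. Numerical optimal control has suggested that a coherent drive on the emitter can make up for this limitation. We bound what any drive can achieve, with no restriction on its amplitude or on the number of emitted photons. For state transfer, the optimal entanglement fidelity is exactly $(1+B)^2/4$, where $B$ is the best mode overlap available without a drive. This holds for every target with a two-level emitter. It holds for a transmon with any number of levels under an explicit condition that excludes very sharp pulses, and some such condition is necessary. For direct photon generation a drive can help. There we prove a fidelity ceiling for the transmon, and we give in closed form the most efficient drives that make a two-level emitter produce a prescribed shape exactly.

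## I. Introduction

Quantum networks carry information between nodes in traveling photons. A receiver absorbs such a flying qubit efficiently only if it has the expected temporal shape [1]. An ideal two-level system with an ideal tunable coupler can emit or capture any shape [2,3]. A superconducting emitter, however, is usually a transmon with many levels, and its coupler has both a maximal and a residual rate.

Coupler limits are well understood when at most one excitation is present. Korotkov estimated the required on/off ratios [4]. Chatterjee, Soh and Eichenfield optimized capture under a maximal rate [5], and error floors for bounded couplings appear in Refs. [6,7]. Exact pulse design and efficiency bounds are also known for Raman emitters [8,9]. These arguments do not cover a drive on the radiating transition, which can create arbitrarily many photons.

Such drives have mainly been studied numerically. Thomas, Munk and Blinov optimized them to shape the photon flux of an ion [11]. Dong *et al.* [10] applied gradient descent to the vacuum and single-photon amplitudes emitted by a transmon. They found that a drive shapes poorly on its own, but markedly lowers their objective functionals when the coupler has limited tunability. A local search cannot show how far such gains extend, and those functionals are not fidelities.

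In this paper we give global results for the model of Ref. [10]. The main one, Theorem 3, solves the state-transfer problem over all emitter Hamiltonians and all allowed coupler waveforms, under the condition mentioned above. The optimum uses no drive. A drive can move error from one logical state to the other, but it cannot raise the average fidelity. Theorems 1 and 2 treat direct generation.

The main proof follows a determinant along the evolution. Determinants play a similar role in the factorization law for concurrence [12] and in the decay of concurrence along quantum trajectories [13]. The new steps are to apply this idea to the map from the emitter to a field mode, and to show that any gain from the higher levels is offset by their faster decay.

Section II describes the model and Sec. III states the limits. Section IV evaluates them for standard pulse shapes, and Sec. V concludes. The remaining derivations are in the appendices. All results are analytic.

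## II. The model of the flying-qubit source

The emitter has $d\ge2$ levels, with lowering operator $\hat a|n\rangle=\sqrt n\,|n-1\rangle$ and $N=\hat a^\dagger\hat a$. It radiates into an initially empty waveguide at a rate
$$\gamma_-(t)\le\gamma(t)\le\gamma_+(t).$$
The limits are locally bounded, with $\gamma_-\ge0$ and $\gamma_+>0$. A fixed coupler has $\gamma_-=\gamma_+$. Between emissions the emitter evolves by
$$\partial_tG(t,s)=\left[-iH(t)-\tfrac12\gamma(t)N\right]G(t,s),\qquad G(s,s)=\mathbb I. \tag{1}$$

Reference [10] takes $d=5$ and $H=\frac\eta2\hat a^{\dagger2}\hat a^2+u\hat a^\dagger+u^*\hat a$, with a bounded, filtered drive $u(t)$. We allow every locally integrable Hermitian $H(t)$ with $\int_0^\infty\|H|0\rangle\|\,dt<\infty$. We also allow finitely many instantaneous unitaries, which idealize short pulses. Our upper bounds therefore hold for any anharmonicity and any constraint on the drive.

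The integrability condition ensures that $\langle\mu(t)|=\langle0|G(\infty,t)$ exists, is nonzero and tends to $\langle0|$. For a normalized initial state put $|\psi(t)\rangle=G(t,0)|\psi(0)\rangle$. The vacuum and single-photon amplitudes are [3,14]
$$\xi^{(0)}=\langle\mu(t)|\psi(t)\rangle,\qquad \xi^{(1)}(t)=\sqrt{\gamma(t)}\,\langle\mu(t)|\hat a|\psi(t)\rangle, \tag{2}$$
and the first expression does not depend on $t$. They refer to an emitter that ends in $|0\rangle$, which is certain if $\int\gamma\,dt=\infty$.

Write $n_\varphi=\langle\varphi|N|\varphi\rangle/\|\varphi\|^2$. Equation (1) gives
$$\|\psi(t)\|^2=e^{-\int_0^t\gamma n_\psi},\qquad \|\mu(t)\|^2=e^{-\int_t^\infty\gamma n_\mu}. \tag{3}$$
Hence $|\xi^{(1)}|^2\le-\frac{d}{dt}\|\psi\|^2$ and $|\xi^{(0)}|\le\lim_{t\to\infty}\|\psi\|$, so that
$$|\xi^{(0)}|^2+\int_0^\infty|\xi^{(1)}|^2dt\le1. \tag{4}$$
For unit vectors we will also use
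$$\|\hat a\varphi\|^2=n_\varphi,\qquad \|\hat a^\dagger\varphi\|^2\le1+n_\varphi. \tag{5}$$

The target is the single-photon state $|1_{\xi_0}\rangle$ with normalized shape $\xi_0(t)\ge0$. For a complex target, all upper bounds hold with $|\xi_0|$ in place of $\xi_0$. A smooth phase can be supplied by tuning the emitter frequency.

## III. Fidelity limits for flying-qubit shaping

### A. Release without a drive

Let $E(t)=\exp(-\frac12\int_0^t\gamma)$, and let $E_-$ be the same function for $\gamma_-$. An undriven emitter in $|1\rangle$ releases the shape $\sqrt\gamma\,E$. Its best overlap with the target follows from the scalar equation
$$-\dot Z=\max_{\gamma_-\le\gamma\le\gamma_+}\left(\sqrt\gamma\,\xi_0-\tfrac12\gamma Z\right),\qquad Z(\infty)=0. \tag{6}$$
The maximizer is
$$\gamma_*=\min\{\gamma_+,\max\{\gamma_-,\xi_0^2/Z^2\}\}, \tag{7}$$
with $\gamma_*=\gamma_+$ where $Z=0$. Define
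$$B=Z(0),\qquad M=\operatorname*{ess\,sup}_t\frac{\xi_0(t)E_-(t)}{\sqrt{\gamma_+(t)}}.$$

**Lemma 1.** *For every allowed $\gamma$ and every $\nu(t)\ge0$ with $X=\int_0^\infty\nu\,dt<\infty$,*
$$\int_0^\infty\xi_0\sqrt{\gamma+\nu}\,E\,dt\le B+\tfrac12X\max\{B,M\}. \tag{8}$$
*For $\nu=0$ the bound is $B$, and $\gamma_*$ attains it.*

The proof is in Appendix A. The case $\nu=0$ is ordinary dynamic programming, and is close to the time reverse of the capture protocol of Ref. [5]. The extra rate $\nu$ will account for the higher levels.

### B. Direct generation of a shaped photon

Here the emitter starts in $|0\rangle$, and the fidelity is $F_{\rm gen}=|\int\xi_0\xi^{(1)}dt|^2$. An ideal $\pi$ pulse at time $t$, followed by the schedule $\gamma_*$, gives $F_{\rm gen}=Z(t)^2$. Let $B_0$ and $M_0$ be the values of $B$ and $M$ when $\gamma_-$ is replaced by zero.

**Theorem 1.** *If $d=2$ or $M_0\le B_0$, every control satisfies $F_{\rm gen}\le B_0^2$. When $\gamma_-=0$, one $\pi$ pulse followed by $\gamma_*$ attains this value.*

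A drive thus cannot compensate for the upper limit of the coupler. It can partly compensate for the lower limit, as the next result shows.

Let $d=2$, and fix a schedule $\gamma(t)>0$ with $\int\gamma\,dt=\infty$. Take $\gamma_\pm=\gamma$ in Eq. (6). For $\lambda>0$ define
$$h=\frac{\lambda\xi_0}{\sqrt\gamma},\qquad z=\lambda Z,\qquad k=\frac{2h^2}{1+2hz+\sqrt{1+4hz-4h^2}}. \tag{9}$$

**Theorem 2.** *Suppose a control gives $\xi^{(0)}\ne0$ and $|\xi^{(1)}(t)|=\lambda|\xi^{(0)}|\,\xi_0(t)$. Then $4h^2\le1+4hz$ almost everywhere, and*
$$|\xi^{(0)}|^2\le\exp\left(-\int_0^\infty\gamma k\,dt\right). \tag{10}$$
*Conversely, suppose $4h^2\le1+4hz$. Put $\theta=\arcsin\sqrt k$, with $\theta(0^-)=0$, and*
$$u=i\left(\dot\theta+\tfrac14\gamma\sin2\theta\right). \tag{11}$$
*If this drive is admissible and $\theta(\infty)=0$, it gives $\xi^{(1)}=\lambda\xi^{(0)}\xi_0$ with equality in Eq. (10).*

Jumps of $\theta$ are short pulses. Finding the most efficient exact shaping thus reduces to maximizing $\lambda^2\exp(-\int\gamma k)$ over the single number $\lambda$. Theorems 1 and 2 are proved in Appendix B.

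### C. State transfer to a shaped flying qubit

The task is to map $c_0|0\rangle+c_1|1\rangle$ to $c_0|{\rm vac}\rangle+c_1|1_{\xi_0}\rangle$ for unknown $c_0,c_1$. Let $\xi_j^{(0)}$ and $\xi_j^{(1)}$ be the amplitudes for the initial state $|j\rangle$. Define the $2\times2$ transfer matrix
$$K_{0j}=\xi_j^{(0)},\qquad K_{1j}=\int_0^\infty\xi_0\,\xi_j^{(1)}dt.$$
The fidelity of the emitted field for the input $c$ is $|\langle c|K|c\rangle|^2$. The entanglement fidelity and the average over pure inputs [15] are
$$F_e=\tfrac14|\operatorname{tr}K|^2,\qquad F_{\rm av}=\tfrac16\left(|\operatorname{tr}K|^2+\operatorname{tr}K^\dagger K\right).$$
We write $F_{\min}$ for the worst-case fidelity. Reference [10] minimizes instead
$$J_3=|1-\xi_0^{(0)}|^2+\int_0^\infty|\xi_1^{(1)}-\xi_0|^2dt.$$

**Theorem 3.** *Suppose that $d=2$ or $M\le2B$. Then $|\det K|\le B$ for every $H(t)$ and every allowed $\gamma(t)$. Consequently*
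$$\max F_e=\frac{(1+B)^2}{4},\qquad \max F_{\rm av}=\frac{1+B+B^2}{3}, \tag{12}$$
*and both maxima are attained by $u=0$, $\gamma=\gamma_*$. Every control also satisfies $F_{\min}\le B$ and $J_3\ge(1-B)^2/2$.*

*Proof.* Let $\varphi_j(t)=G(t,0)|j\rangle$. Since $K_{0j}=\langle\mu(t)|\varphi_j(t)\rangle$ at every $t$, the first row of $K$ can be moved under the integral that defines the second:
$$\det K=\int_0^\infty\xi_0\sqrt\gamma\left[\langle\mu|\varphi_0\rangle\langle\mu|\hat a|\varphi_1\rangle-\langle\mu|\varphi_1\rangle\langle\mu|\hat a|\varphi_0\rangle\right]dt. \tag{13}$$

Let $\Pi(t)$ project on the plane spanned by $\varphi_0$ and $\varphi_1$, and let $S(t)^2$ be their Gram determinant. Choose an orthonormal basis $x,y$ of this plane with $\langle\mu|x\rangle=0$, and put $m=\mu/\|\mu\|$. The bracket in Eq. (13) is bilinear and alternating in $\varphi_0,\varphi_1$, so its modulus is
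$$S\,\|\mu\|^2g,\qquad g=|\langle m|y\rangle\langle m|\hat a|x\rangle|.$$

The Gram matrix has derivative $-\gamma\langle\varphi_i|N|\varphi_j\rangle$, whatever $H$ is. Jacobi's formula then gives
$$\frac{d}{dt}\ln S^2=-\gamma\operatorname{tr}(\Pi N)=-\gamma(1+\ell),\qquad \ell=n_x+n_y-1. \tag{14}$$
Here $\ell\ge0$, because the two lowest eigenvalues of $N$ sum to one.

We bound $g$ in two ways. First, $g^2\le\|\hat a^\dagger m\|^2\le1+n_\mu$. Second, the operator $2|m\rangle\langle m|-\mathbb I$ is unitary. Its matrix element between $y$ and $\hat ax$, together with Eq. (5), gives
$$2g\le\|\hat ax\|+|\langle y|\hat a|x\rangle|\le\sqrt{n_x}+\sqrt{1+n_y}\le\sqrt{2(2+\ell)}.$$
Thus $g^2\le1+\ell/2$.

Now set
$$\nu=\gamma\min\{n_\mu,\ell/2\},$$
so that $\gamma g^2\le\gamma+\nu$. The integral $X$ of $\nu$ is finite by Eq. (3), since $\mu(0)\ne0$. Equations (14) and (3) give
$$S(t)\le E(t)\,e^{-\int_0^t\nu},\qquad \|\mu(t)\|^2\le e^{-\int_t^\infty\nu}.$$
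The two exponentials multiply to $e^{-X}$ at every time. By Lemma 1,
$$|\det K|\le e^{-X}\int_0^\infty\xi_0\sqrt{\gamma+\nu}\,E\,dt\le e^{-X}\left[B+\tfrac12X\max\{B,M\}\right]. \tag{15}$$
If $d=2$, then $\ell=0$ and $\nu=0$, so the bound is $B$. If $M\le2B$, it is at most $e^{-X}(1+X)B\le B$.

Let $s_1\ge s_2$ be the singular values of $K$. Equation (4) holds for every input state, so $s_1\le1$. Since $(1-s_1)(1-s_2)\ge0$ and $(1-s_1^2)(1-s_2^2)\ge0$,
$$|\operatorname{tr}K|\le s_1+s_2\le1+B,\qquad \operatorname{tr}K^\dagger K\le1+B^2.$$
The undriven schedule $\gamma_*$ gives $K=\operatorname{diag}(1,B)$ and attains both bounds. This proves Eq. (12).

Taking as input the right singular vector for $s_2$ shows that $F_{\min}\le s_2^2\le B$. Finally,
$$J_3\ge|1-K_{00}|^2+|1-K_{11}|^2\ge\tfrac12|2-\operatorname{tr}K|^2\ge\tfrac12(1-B)^2.\qquad\blacksquare$$

If $M>2B$, maximizing Eq. (15) over $X$ shows that all the bounds remain valid with $B$ replaced by $\frac M2e^{2B/M-1}$.

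*Some condition is needed for $d\ge3$.* Take $\gamma=\gamma_*$ and $H=0$. At the start of an interval $I$, shift $|0\rangle\to|1\rangle\to|2\rangle\to|0\rangle$, and undo the shift at the end. Inside $I$ the photon is emitted on the transition $2\to1$, whose matrix element is $\sqrt2$. Both diagonal entries of $K$ also acquire one extra decay factor, so
$$\operatorname{tr}K=e^{-\frac12\int_I\gamma}\left[1+B+(\sqrt2-1)\int_I\xi_0\sqrt\gamma\,E\,dt\right].$$
For short $I$ this exceeds $1+B$ at any point of continuity where
$$\frac{\xi_0E}{\sqrt\gamma}>\frac{1+B}{2(\sqrt2-1)}. \tag{16}$$
Higher levels are therefore a resource for sufficiently sharp targets.

*A drive can redistribute the error.* Suppose that $\xi_0=0$ on $[0,t_w]$, and use $\gamma_*$. Exchange $|0\rangle$ and $|1\rangle$ at time $0$ and again at $t_1\le t_w$. Then
$$K=\operatorname{diag}\big(E(t_1),\,B/E(t_1)\big).$$
If $E(t_w)^2\le B$, we can choose $E(t_1)=\sqrt B$. This raises $F_{\min}$ from $B^2$ to $B$, so the worst-case bound in Theorem 3 is also sharp.

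Suppose instead that the release after $t_w$ is perfect, so that $B=E(t_w)$, and take $t_1=t_w$. Then $J_3$ falls from $2(1-B)$ to $(1-B)^2$, while $F_e$ does not change. The reason is that $J_3$ charges a loss from $|0\rangle$ only at second order.

The fidelities above penalize light in modes orthogonal to $\xi_0$, which a receiver might simply ignore. To cover that case, let the emitter start maximally entangled with a reference qubit. Let $\rho$ be the final state of the reference and the mode $\xi_0$, with all other modes traced out. Restrict it to photon numbers 0 and 1 without renormalizing.

**Proposition 1.** *For $d=2$ and $\int\gamma\,dt=\infty$, the concurrence of $\rho$ is at most $B$ for every control. Its overlap with a Bell state is at most $(1+B)/2$.*

The proof is in Appendix C. The undriven schedule $\gamma_*$ has concurrence $B$ and error at most $1-B$. A drive therefore cannot increase the delivered entanglement, and it can at best halve this error.

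## IV. Results for standard pulse shapes

### A. Fixed coupling

Let $\gamma$ be constant, and put $\kappa=\alpha/\gamma$, where $\alpha$ is the rate that defines the target.

#### 1. Direct generation

For $\xi_0=\sqrt\alpha\,e^{-\alpha t/2}$ and $d=2$, Theorem 2 can be evaluated completely (Appendix D). The largest probability of emitting exactly one photon, with exactly this shape, is
$$P_{\max}=\begin{cases}(1+\kappa)^{1-1/\kappa},&\kappa\le1,\\[2pt] 2^{1/\kappa}(1+\kappa)/(4\kappa^2),&\kappa\ge1.\end{cases} \tag{17}$$
For $\kappa<1$, the optimal drive first excites the emitter with probability $\kappa$ and then follows Eq. (11).

A single $\pi$ pulse gives at most $F_{\rm gen}=4\kappa/(1+\kappa)^2$. At $\kappa=0.1$ this is $0.331$, whereas Eq. (17) gives $0.424$ with no shape error. As $\kappa\to0$ the former vanishes, while $P_{\max}$ tends to $1/e$, the best value for a coherent state.

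#### 2. State transfer

Suppose that $\xi_0(s)\ge\xi_0(t)e^{-3\gamma(s-t)/2}$ for all $s\ge t$. Integrating over $s$ gives $B\ge\xi_0(t)E(t)/(2\sqrt\gamma)$ for every $t$, that is, $M\le2B$. This covers the decaying exponential and the symmetric shape $\operatorname{sech}[\alpha(t-t_c)/2]$ whenever $\alpha\le3\gamma$. It includes the value $\kappa=1.2$ used in Ref. [10].

For the decaying exponential, $B=2\sqrt\kappa/(1+\kappa)$, and Eq. (16) holds near $t=0$ for $\kappa\ge5$. So no Hamiltonian improves the transfer from a transmon when $\kappa\le3$, and some Hamiltonian does when $\kappa\ge5$.

Now take the rising target $\xi_0=\sqrt\alpha\,e^{\alpha(t-T)/2}$ on $[0,T]$. Here and below we omit the normalization factor $(1-e^{-\alpha T})^{-1/2}$, which multiplies $Z$, $B$ and $M$ equally. For $\kappa>1$,
$$B=\frac{2\sqrt\kappa}{\kappa-1}\left(e^{-\gamma T/2}-e^{-\alpha T/2}\right),\qquad M=\sqrt\kappa\,e^{-\gamma T/2}.$$
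With $\gamma=2\pi\times5$ MHz, $\kappa=1.2$ and $T=600$ ns, we have $B\approx7.5\times10^{-4}$ and $M<2B$. Hence $F_e<0.2504$ for every drive. Emitting nothing already gives $1/4$.

### B. Tunable coupling

Consider the rising target with constant limits $0<\gamma_-<\alpha<\gamma_+$. Define
$$p=\frac{\gamma_-}{\alpha},\qquad q=\frac{\alpha}{\gamma_+},\qquad v=e^{\alpha(t-T)},\qquad c(q)=2\left(\frac{1+q}{2}\right)^{\frac{1+q}{1-q}}.$$
The optimal schedule is (Appendix D)
$$\gamma_*=\begin{cases}\gamma_-,&v\le p\,c(q)/(1+p),\\ \gamma_+,&v\ge c(q)/(1+q),\\ \alpha v/[c(q)-v],&\text{in between}.\end{cases} \tag{18}$$
It differs from the truncated ideal schedule, which has $1-v$ in the denominator. Let $t_0$ be the first switching time, and assume $t_0\ge0$. Then
$$B=\sqrt{\frac{c(q)}{1+p}}\;\frac{(1+p)e^{-\gamma_-t_0/2}-2p\,e^{-\alpha t_0/2}}{1-p}. \tag{19}$$
The condition $M\le2B$ holds throughout this range. Equations (12), (18) and (19) therefore give the exact global optimum of state transfer from a transmon.

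For generation with long $T$ and $q\le c(q)$, Theorem 1 and the best single $\pi$ pulse give
$$c(p)\,c(q)\le\sup F_{\rm gen}\le c(q). \tag{20}$$

Reference [10] uses $p=0.1$ and $q=1/2$, for which
$$0.812<\sup F_{\rm gen}\le27/32\approx0.844.$$
Its generation objective is
$$J_2=|\xi^{(0)}|^2+\int|\xi^{(1)}-\xi_0|^2dt=2-2\operatorname{Re}\int\xi_0\xi^{(1)}dt-P_{\ge2},$$
where $P_{\ge2}$ is the multi-photon probability. The best reported value, $J_2=0.028$, thus requires $P_{\ge2}>0.13$.

The state-transfer errors in Table I of Ref. [10] can be read in the same way.

- The undriven scheme has errors $(0,\,0.3435)$, which give $F_e\approx0.836$.
- The jointly optimized scheme has errors $(0.0317,\,0.0651)$. If its vacuum amplitude is real, then $K_{00}\approx0.822$. Equation (4) gives $\operatorname{Re}K_{11}\le0.968$, so for real amplitudes $F_e\le0.802$.

The reported decrease of $J_3$ is thus compatible with Theorem 3. It reflects a redistribution of the error.

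## V. Conclusion

We have found the globally optimal protocol for transferring a qubit to a shaped photon through a coupler of limited range. For every two-level emitter, and for every transmon with $M\le2B$, it is the undriven schedule (7). A drive can raise the worst-case fidelity from $B^2$ to at most $B$, but it cannot raise the average. For direct generation, we have bounded the fidelity over all drives and given the most efficient exact shaping of a two-level emitter.

These results assume the Markovian model (1). Three questions remain open: the optimal transfer from a transmon when $M>2B$, the exact generation fidelity inside the interval (20), and whether Proposition 1 extends to $d\ge3$.

## Appendix A: Proof of Lemma 1

Write $\mathcal H(t,Z)$ for the right side of Eq. (6). Given a solution $Z\ge0$, set
$$Y(t)=\int_0^t\xi_0\sqrt{\gamma+\nu}\,E\,ds+Z(t)E(t).$$
Then $Y(0)=B$ and
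$$\dot Y=E\left[\xi_0\sqrt{\gamma+\nu}-\tfrac12\gamma Z-\mathcal H\right].$$
For $\nu=0$ we have $\dot Y\le0$, with equality for $\gamma_*$. This proves the last claim of the lemma. It also shows that $ZE\le B$ for every allowed $\gamma$.

For general $\nu$, put $\gamma'=\min\{\gamma+\nu,\gamma_+\}$. Concavity of the square root and the definition of $\mathcal H$ give
$$\xi_0\sqrt{\gamma+\nu}\le\mathcal H+\tfrac12\gamma'Z+\frac{(\gamma+\nu-\gamma')\,\xi_0}{2\sqrt{\gamma_+}}.$$
Since $E\le E_-$,
$$\dot Y\le\tfrac12(\gamma'-\gamma)B+\tfrac12(\gamma+\nu-\gamma')M\le\tfrac12\nu\max\{B,M\}.$$
Integration gives Eq. (8).

It remains to show that $Z$ exists. The function $\mathcal H$ is Lipschitz in $Z$, and $\mathcal H(t,0)\ge0$. So the equation with $Z(T)=0$ has a unique solution $Z_T\ge0$ on $[0,T]$. The argument above, started at time $t$, identifies $Z_T(t)$ with the best overlap on $[t,T]$. Hence $Z_T$ increases with $T$, and $Z_T(t)^2\le\int_t^\infty\xi_0^2$. The limit solves Eq. (6). ∎

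## Appendix B: Proofs for direct generation

**Proof of Theorem 1.** Put $g=|\langle\mu|\hat a|\psi\rangle|/(\|\mu\|\|\psi\|)$. By Eq. (5), $g^2\le n_\psi$ and $g^2\le1+n_\mu$. Split $\gamma g^2=\tilde\gamma+\nu$, where
$$\tilde\gamma=\gamma\min\{g^2,1\}\in[0,\gamma_+],\qquad \nu=\gamma\max\{g^2-1,0\}.$$
Let $\tilde E$ be the decay factor for $\tilde\gamma$. Equation (3) gives
$$\|\psi(t)\|\le\tilde E(t)\,e^{-\frac12\int_0^t\nu},\qquad \|\mu(t)\|\le e^{-\frac12\int_t^\infty\nu}.$$
Lemma 1 with $\gamma_-=0$ now yields
$$\sqrt{F_{\rm gen}}\le e^{-X/2}\int_0^\infty\xi_0\sqrt{\tilde\gamma+\nu}\,\tilde E\,dt\le e^{-X/2}\left[B_0+\tfrac12X\max\{B_0,M_0\}\right].$$
This is at most $B_0$ if $M_0\le B_0$. For $d=2$ we have $g\le1$, so $\nu=0$ and the bound is again $B_0$. Attainment follows from Lemma 1. ∎

**Proof of Theorem 2.** Use the time $\tau=\int_0^t\gamma$, and denote $d/d\tau$ by a prime. Then $z'=z/2-h$. Write $\psi_j=\langle j|\psi\rangle$ and $m_j=\langle\mu|j\rangle$, and define
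$$w=|\xi^{(0)}|,\qquad f=|m_0\psi_1|,\qquad D=|m_0\psi_1^*-m_1\psi_0^*|.$$
Thus $f=|\xi^{(1)}|/\sqrt\gamma$ and $D^2=\|\mu\|^2\|\psi\|^2-w^2$.

*Necessity.* Here $f=wh$. The identity
$$m_0\|\psi\|^2=\xi^{(0)}\psi_0^*+(m_0\psi_1^*-m_1\psi_0^*)\psi_1$$
implies
$$f\le w\sqrt{n_\psi(1-n_\psi)}+D\,n_\psi. \tag{B1}$$
Equation (3) gives $(D^2)'=|m_1\psi_0|^2-f^2$. The triangle inequality gives $|m_1\psi_0|\ge|D-f|$. Hence $D'\ge D/2-f$ almost everywhere. Since $D$ is bounded,
$$D(\tau)\le\int_\tau^\infty e^{-(s-\tau)/2}f(s)\,ds=wz.$$
Substituting in Eq. (B1) gives
$$h\le\sqrt{n_\psi(1-n_\psi)}+z\,n_\psi.$$

As a function of $n_\psi\in[0,1]$, the right side is concave and vanishes at zero. Its maximum is $(z+\sqrt{1+z^2})/2$, so $4h^2\le1+4hz$. The smallest argument at which it reaches $h$ is the number $k$ of Eq. (9). Hence $n_\psi\ge k$, and
$$w^2\le\lim_{\tau\to\infty}\|\psi\|^2\le\exp\Big(-\int k\,d\tau\Big).$$

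*Sufficiency.* Put $e_1=(\cos\theta,\sin\theta)$, $e_2=(\sin\theta,-\cos\theta)$ and $r=\exp(-\frac12\int_0^\tau k)$. The limit $w=r(\infty)$ is positive, because $k\le2h^2$ and $\int h^2d\tau=\lambda^2$.

Under the drive (11), $\psi=re_1$ solves Eq. (1). A real vector $\mu=A_1e_1+A_2e_2$ solves the adjoint equation exactly when
$$A_1'=\tfrac12kA_1,\qquad A_2'=\tfrac12(1-k)A_2-\sqrt{k(1-k)}\,A_1.$$
Since $z'=z/2-h$ and $h=\sqrt{k(1-k)}+zk$, these equations hold for $A_1=w/r$ and $A_2=zw/r$. This solution tends to $|0\rangle$, so it is the vector $\mu$ of Sec. II. Equation (2) then gives
$$\xi^{(0)}=w,\qquad \xi^{(1)}=\sqrt\gamma\,wh=\lambda w\xi_0.\qquad\blacksquare$$

## Appendix C: Proof of Proposition 1

For $\beta\in L^2$ let $|e_\beta\rangle=\exp(\int\beta\,\hat b^\dagger dt)|{\rm vac}\rangle$, where $\hat b^\dagger(t)$ creates a photon in the waveguide. The $n$-photon amplitude is obtained by inserting $n$ time-ordered factors $\sqrt\gamma\,\hat a$ into $G$ [3,14]. Summing over $n$ gives a Dyson series.

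The overlap of $e_\beta$ with the field emitted after time $t$ from a state $\varphi$ is therefore $\langle\mu_\beta(t)|\varphi\rangle$, where $\langle\mu_\beta(t)|=\langle0|G_\beta(\infty,t)$. The propagator $G_\beta$ has the extra term $\beta^*\sqrt\gamma\,\hat a$ in its generator. Since $\operatorname{tr}\hat a=0$, we have $|\det G_\beta(t,0)|=E(t)$.

For $\beta\perp\xi_0$, project the orthogonal modes on $e_\beta$, and project the mode $\xi_0$ on zero or one photon. This defines a matrix $K^\beta$. Its second row is the derivative of its first row in the direction $\xi_0$, so $K^\beta$ is $K$ with $G$ replaced by $G_\beta$. For $d=2$, the bracket in Eq. (13) equals $\langle\mu_\beta|0\rangle^2\det G_\beta(t,0)$. Thus
$$|\det K^\beta|\le\int_0^\infty\xi_0\sqrt\gamma\,E\,|\langle\mu_\beta(t)|0\rangle|^2dt.$$

Let $\beta$ be a standard complex Gaussian vector in an $n$-dimensional subspace orthogonal to $\xi_0$. Then $\mathbb E|e_\beta\rangle\langle e_\beta|$ is the projector on the Fock space of that subspace. It follows that $\mathbb E|\langle\mu_\beta(t)|0\rangle|^2\le1$. By Lemma 1, $\mathbb E|\det K^\beta|\le B$.

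The vectors $2^{-1/2}\sum_{ij}K^\beta_{ij}|j\rangle|i\rangle$ form a decomposition of an operator $\rho_n$. As the subspaces exhaust the complement of $\xi_0$, $\rho_n$ converges to $\rho$. Each vector has concurrence $|\det K^\beta|$, and concurrence is convex, homogeneous and continuous [16]. This proves the first claim.

For the second claim, use $|\operatorname{tr}K^\beta|^2\le\operatorname{tr}K^{\beta\dagger}K^\beta+2|\det K^\beta|$ and $\mathbb E\operatorname{tr}K^{\beta\dagger}K^\beta=2\operatorname{tr}\rho_n\le2$. They give $\frac14\mathbb E|\operatorname{tr}K^\beta|^2\le(1+B)/2$. The same argument applies after any unitary on the reference, so it covers every Bell state. ∎

## Appendix D: The closed-form solutions

**Decaying target.** For $\kappa=1$, free decay gives $P_{\max}=1$, so let $\kappa\neq1$. We have $h^2=\lambda^2\kappa e^{-\kappa\tau}$ and $z=2h/(1+\kappa)$. Let $\sigma$ be the square root in Eq. (9). Then
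$$\sigma^2=1+4h^2\,\frac{1-\kappa}{1+\kappa},\qquad k=\frac{(1+\kappa)(\sigma-1)}{2(\sigma-\kappa)},\qquad d\tau=-\frac{2\sigma\,d\sigma}{\kappa(\sigma^2-1)}.$$
With $\sigma_0=\sigma(0)$, partial fractions give
$$\int_0^\infty k\,d\tau=\frac1\kappa\ln\frac{1+\sigma_0}{2}+\ln\frac{\sigma_0-\kappa}{1-\kappa}.$$
The single-photon probability $P=\lambda^2e^{-\int k\,d\tau}$ is therefore
$$P=\frac{(1+\kappa)(\sigma_0^2-1)}{4\kappa(\sigma_0-\kappa)}\left(\frac{2}{1+\sigma_0}\right)^{1/\kappa},\qquad \frac{d\ln P}{d\sigma_0}=\frac{(1-\kappa)\,\sigma_0\,(1+2\kappa-\sigma_0)}{\kappa(\sigma_0^2-1)(\sigma_0-\kappa)}.$$
For $\kappa<1$, the range is $\sigma_0>1$ and the maximum is at $\sigma_0=1+2\kappa$. For $\kappa>1$, the range is $0\le\sigma_0<1$ and the maximum is at $\sigma_0=0$. These values give Eq. (17). In both cases $\theta$ is monotone for $t>0$ and decays exponentially, so the drive is admissible.

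It remains to exclude $\xi^{(0)}=0$. In that case Eq. (B1) is an equality, $f=Dn_\psi$. Also $n_\mu=1-n_\psi$, which gives $D'=D/2-f$. A nonzero exponential $f$ then forces $n_\psi=(1+\kappa)/2$, so $\kappa\le1$. It also forces $\|\mu\|^2=D^2/\|\psi\|^2\propto e^{(1-\kappa)\tau/2}$, which is bounded only if $\kappa\ge1$. Hence this case occurs only for $\kappa=1$.

**Rising target.** Integrate Eq. (6) backward from $Z(T)=0$. There are three stages.

1. With $\gamma=\gamma_+$, we get $Z=2\sqrt q\,(v^{1/2}-v^{1/(2q)})/(1-q)$. The ratio $\xi_0^2/Z^2$ falls to $\gamma_+$ at $v=c(q)/(1+q)$.
2. In the unconstrained stage, $d(Z^2)/dt=-\xi_0^2$, so $Z^2=c(q)-v$. The ratio falls to $\gamma_-$ at $v=p\,c(q)/(1+p)$.
3. With $\gamma=\gamma_-$ and $s=\alpha(t_0-t)/2$,
$$Z=\sqrt{\frac{c(q)}{1+p}}\;\frac{(1+p)e^{-ps}-2p\,e^{-s}}{1-p}.$$
Here $Z\ge Z(t_0)e^{-s}$, so the ratio stays below $\gamma_-$.

This proves Eqs. (18) and (19).

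The inequality $-y\ln y\le1-y$ at $y=(1+q)/2$ gives $c(q)\ge2/e$. Hence
$$2B\ge2Z(t_0)\,e^{-\gamma_-t_0/2}\ge2e^{-1/2}e^{-\gamma_-T/2}>\sqrt q\,e^{-\gamma_-T/2}=M.$$

In the third stage, $Z$ is largest at $e^{-(1-p)s}=(1+p)/2$, where $Z^2=c(p)c(q)$. For $\gamma_-=0$ that stage is absent, so $B_0^2=c(q)-e^{-\alpha T}$ and $M_0^2=q$. Taking $T$ long gives Eq. (20).
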